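# Blind Optical Darboux Transformer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that solitons can be added to, and removed from, an optical signal about which the device has no detailed information. The building block is a cell of two-level emitters coupled to a one-way waveguide. A chain of $2n$ cells adds $n$ prescribed solitons to an unknown pulse exactly, leaving the rest of its nonlinear spectrum unchanged. A fixed passive chain followed by a time gate removes all solitons whose eigenvalues lie in a chosen region and transmits the other solitons and the radiation. The number, eigenvalues, positions and phases of the solitons need not be known. At latency $\tau$ the worst-case error is $e^{-2\kappa\tau+o(\tau)}$, where $\kappa$ is determined by a Dirichlet problem in the spectral plane. We prove that no causal device, optical or digital, achieves a larger exponent.

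---

The inverse scattering solution of the nonlinear Schrödinger equation [1], and the prediction of solitons in optical fibers [2], led to a description of light pulses by a nonlinear spectrum. Its discrete eigenvalues represent solitons and its continuous part represents radiation. The map from a waveform to this spectrum, the nonlinear Fourier transform (NFT), is now the basis of a family of transmission schemes [3,4]. Such schemes need the counterparts of ordinary multiplexers and filters. The Darboux transformation (DT) adds and removes eigenvalues mathematically [5,6], and soliton filtering is performed digitally on recorded waveforms [7,8].

Perego proposed an optical implementation, the Optical Darboux Transformer [9]. A coupler and an amplifier add to the input an auxiliary waveform equal to the difference between the desired output and the input. That waveform must be computed and synthesized for each input, and Ref. [9] argues that knowledge of the signal is a necessary part of any soliton filter or multiplexer. More recent methods steer eigenvalues with perturbations, which are also tailored to a known pulse [10,11].

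Here we remove this requirement and determine what it costs to do so. Our building block is not new. The thin film of two-level atoms was introduced and treated by inverse scattering by Rupasov and Yudson [12], and Bäcklund transformations are known to describe integrable defects [13]. The linear action of a resonant medium on scattering data goes back to Ablowitz, Kaup and Newell [14]. Our contributions are the signal-independent multiplexer, the filter for unknown eigenvalues, and the proof that this filter attains the best error exponent allowed by causality.

We first recall the formalism, in the normalised units of Ref. [9]. The Zakharov–Shabat system for a signal $q(t)$ is

$$
\partial_t v=\begin{pmatrix}-i\lambda&q\\-q^*&i\lambda\end{pmatrix}v. \tag{1}
$$

Its Jost solutions obey $\phi\sim(1,0)^Te^{-i\lambda t}$ as $t\to-\infty$ and $\psi\sim(0,1)^Te^{i\lambda t}$ as $t\to+\infty$. Put $a=\det(\phi,\psi)$. For real $\lambda$, the continuous spectrum $\rho$ is defined by $\psi\sim a\,(\rho e^{-i\lambda t},e^{i\lambda t})^T$ as $t\to-\infty$. The eigenvalues $\lambda_k$ are the zeros of $a$ in the upper half-plane $\mathbb C^+$. At an eigenvalue $\psi=\beta_k\phi$, and the spectral amplitude is $c_k=2i\beta_k/a'(\lambda_k)$.

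These data refer to the leading edge of the pulse, as is natural for a causal device. In terms of the usual coefficients, $\rho=b^*/a$ and $\beta_k=1/b_k$.

All signals are assumed integrable, with $a$ having no real zeros and only simple zeros. Such a signal is determined by its spectrum. Conversely, such a signal exists for any $\rho$ that is the Fourier transform of an integrable function, together with any finite set of distinct $\lambda_k$ and nonzero $c_k$ [15]. For integrable $\rho$ define

$$
f(t)=-\frac1\pi\int_{\mathbb R}\rho(\lambda)e^{-2i\lambda t}d\lambda+\sum_kc_ke^{-2i\lambda_kt}. \tag{2}
$$

Let $f_t(x)=f(t-x)$, and let $A_t$ be the operator on $L^2(0,\infty)$ with kernel $f(t-x-y)$. The solution of the Marchenko equation [1,15] reads

$$
q(t)=f(t)-\int_0^\infty f_t\,(R_tf_t)\,dx,\qquad R_t=A_t^\dagger(1+A_tA_t^\dagger)^{-1}. \tag{3}
$$

Thus $q(t)$ depends only on the values of $f$ up to time $t$.

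We need a stability estimate for Eq. (3). Put $\|f\|_t=\max\{|f(t)|,\|f_t\|_2,\|A_t\|\}$. Clearly $\|R_t\|\le\min\{1/2,\|A_t\|\}$. Moreover $-iR_t$ is a block of $(1+i\mathcal A)^{-1}$, where $\mathcal A$ is the self-adjoint operator with off-diagonal blocks $A_t$ and $A_t^\dagger$. By the resolvent identity, a change in $A_t$ changes $R_t$ by no more in norm. Hence

$$
|q(t)-f(t)|\le\|f\|_t^3,\qquad
|q^{(1)}(t)-q^{(2)}(t)|\le(1+\|f^{(1)}\|_t)(1+\|f^{(2)}\|_t)\,\|f^{(1)}-f^{(2)}\|_t. \tag{4}
$$

Suppose that the $\lambda_k$ lie in a fixed compact subset of $\mathbb C^+$ and that $t\le T$. The radiation contributes at most $\|\rho\|_\infty$ to $\|A_t\|$, and each soliton contributes a rank-one operator of norm $|c_k|e^{2t\,\mathrm{Im}\lambda_k}/(4\,\mathrm{Im}\lambda_k)$. Together with Plancherel's theorem this gives

$$
\|f\|_t\le C\Big(\|\rho\|_1+\|\rho\|_\infty+\sum_k|c_k|\Big), \tag{5}
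$$

with $C$ independent of the number of solitons.

Now let $v$ solve Eq. (1) at $\lambda=\mu=\xi+i\eta$, with $\eta>0$, and let $\Pi=vv^\dagger/|v|^2$. The DT [5,6] states that

$$
D(\lambda)=1-\Pi+B_\mu(\lambda)\Pi,\qquad B_\mu(\lambda)=\frac{\lambda-\mu}{\lambda-\mu^*},
$$

maps solutions of Eq. (1) for $q$ to solutions for $\tilde q=q+4\eta\Pi_{12}$. Set $s=2\Pi_{12}$ and $w=\Pi_{22}-\Pi_{11}$, so that $|s|^2+w^2=1$. Differentiating with Eq. (1) gives

$$
\tilde q=q+2\eta s,\qquad \partial_ts=-2i\xi s+w\,(q+\tilde q),\qquad \partial_tw=-\mathrm{Re}\,[s^*(q+\tilde q)]. \tag{6}
$$

These are the mean-field Bloch equations of a collective two-level dipole radiating into a one-way waveguide, with input $q$ and output $\tilde q$. The detuning is $2\xi$ and the collective amplitude decay rate is $2\eta$. We call this element a *cell*. Its polarisation generates the auxiliary waveform of Ref. [9] automatically. Since $|\tilde q|^2-|q|^2=-2\eta\,\partial_tw$, a cell that starts in the ground state $w=-1$ is passive.

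Starting in the ground state means $v=\phi(t,\mu)$. The vector $m=\phi e^{i\mu t}$ is bounded, and its second component

$$
m_2(t)=-\int_{-\infty}^te^{2i\mu(t-t')}q^*(t')m_1(t')\,dt'
$$

is integrable and vanishes at both infinities. The first component goes from $1$ to $a(\mu)$.

If $a(\mu)\neq0$, then $s$ is integrable and $D\to\mathrm{diag}(B_\mu,1)$ at both ends. The new Jost solutions are $D\phi/B_\mu$ and $D\psi$. Hence $a$ is unchanged, while $\rho$ and $\beta_k$ are multiplied by $B_\mu$.

If $a(\mu)=0$, then $v\propto\psi$, and the mirror argument gives integrability of $s$ and $D(+\infty)=\mathrm{diag}(1,B_\mu)$. The new Jost solutions are $D\phi/B_\mu$ and $D\psi/B_\mu$. Hence $a$ is divided by $B_\mu$, the other $\beta_k$ are unchanged, and $\rho$ is again multiplied by $B_\mu$.

In both cases, a chain of ground-state cells $\mu_1,\dots,\mu_N$ acts on every input as

$$
\rho\to H\rho,\qquad c_k\to H(\lambda_k)c_k,\qquad H=\prod_{j=1}^NB_{\mu_j}, \tag{7}
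$$

where a zero amplitude means that the soliton has been absorbed. Every rational all-pass filter can therefore be realised exactly in the nonlinear Fourier domain.

We can now construct the blind multiplexer. Let $q$ be any signal that vanishes before some time $t_0$. We wish to add solitons with distinct eigenvalues $\mu_1,\dots,\mu_n$, not already present, and amplitudes $d_1,\dots,d_n$.

First send $q$ through the $n$ ground-state cells $\mu_j$. The result still vanishes for $t<t_0$, where its Jost solutions are $\hat\phi=(e^{-i\lambda t},0)^T$ and $\hat\psi=\mathrm{diag}(H,1)\psi$. Because $H(\mu_j)=0$, we have $\hat\psi(t,\mu_j)=(0,a(\mu_j)e^{i\mu_jt})^T$ there.

Next use $n$ more cells, with the same $\mu_j$, to perform the $n$-fold DT whose seed solutions for $t<t_0$ are

$$
v_j=(\gamma_je^{-i\mu_jt},\,e^{i\mu_jt})^T,\qquad \gamma_j=\tfrac i2H'(\mu_j)\,d_j. \tag{8}
$$

The $j$th of these cells is in the state defined by $D_{j-1}(\mu_j)\cdots D_1(\mu_j)v_j$. Before $t_0$ this is an initially inverted state that depends only on the $\mu_j$ and $d_j$, so it can be prepared without knowing $q$.

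Equation (8) says that $v_j\propto\hat\psi-\hat\beta_j\hat\phi$ with $\hat\beta_j=-\gamma_ja(\mu_j)$. The DT with such seeds multiplies $a$ by $H$, preserves $a\rho$ and the old $\beta_k$, and creates eigenvalues $\mu_j$ with constants $\hat\beta_j$ [5,6]. It therefore divides $\rho$ and the old amplitudes by $H$, undoing Eq. (7). The new amplitudes are

$$
\frac{2i\hat\beta_j}{a(\mu_j)H'(\mu_j)}=d_j,
$$

since the unknown factor $a(\mu_j)$ cancels. *The $2n$ cells add exactly the prescribed solitons and change nothing else in the spectrum.* This is a physical counterpart of the double commutation method of spectral theory [16].

Filtering is harder. By Eq. (7), one cell absorbs a soliton of any position and phase, but only if its eigenvalue equals $\mu$ exactly. A useful filter must act on a whole region.

Let $E$ be the drop region and $F$ the pass region, which may be empty. We assume that $E$ and $F$ are disjoint and that $S=E\cup F\subset\mathbb C^+$ consists of finitely many disjoint closed Jordan domains with analytic boundaries, for instance discs. Fix $M>0$ and $T\ge0$. The allowed inputs form the class $\mathcal C$ of signals with

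$$
\lambda_k\in S,\qquad \sum_k|c_k|\le M,\qquad|\rho(\lambda)|\le Me^{-\sqrt{|\lambda|}}. \tag{9}
$$

The number of solitons is unrestricted, and they may overlap in time. The ideal output $q_F$ has the same spectrum as $q$, except that the eigenvalues in $E$ are deleted.

A device is *causal* if its output at each time depends only on the input up to that time. No linearity, continuity or passivity is assumed, so detection followed by digital processing and resynthesis is included. Its error at latency $\tau$ is

$$
\mathcal E=\sup_{q\in\mathcal C}\ \sup_{t\le T}\,|q_{\rm out}(t+\tau)-q_F(t)|.
$$

Let $u$ be the harmonic function on $\mathbb C^+\setminus S$ that vanishes on $\mathbb R\cup\partial S$ and has $u-\mathrm{Im}\lambda$ bounded. Set $u=0$ on $S$. Then $0\le u\le\mathrm{Im}\lambda$, and $u-\mathrm{Im}\lambda\to0$ at infinity. The same function describes a soliton condensate on $S$ [17]. Define

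$$
\kappa=\inf_{\Gamma}\ \max_{\lambda\in\Gamma}u(\lambda), \tag{10}
$$

where $\Gamma$ runs over paths in $\mathbb C^+\cup\mathbb R$ from $E$ to $F\cup\mathbb R$. This is the height of the lowest pass of $u$ between what must be dropped and what must be kept. With $W_0=\max\{1,\max_S|\lambda|\}$ we have $0<\kappa\le W_0$. Our main result is the following.

*For any $\kappa_1<\kappa<\kappa_2$ there is a constant $C$ such that, for all sufficiently large $\tau$:*

*(i) For each $W\ge W_0$, a fixed chain of at most $8W\tau+2$ ground-state cells has*

$$
\mathcal E\le C\big(e^{-2\kappa_1\tau}+\sqrt W e^{-\sqrt W}\big). \tag{11}
$$

*The second term is absent for inputs whose $\rho$ vanishes outside $[-W,W]$.*

*(ii) Every causal device has $\mathcal E\ge e^{-2\kappa_2\tau}$.*

Taking $W=(2\kappa\tau)^2$ shows that the least latency compatible with an error $\mathcal E\to0$ is

$$
\tau=\frac{1+o(1)}{2\kappa}\,\ln\frac1{\mathcal E}, \tag{12}
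$$

and that $O(\tau^3)$ passive cells attain it. For multisolitons, or for band-limited radiation, $O(\ln(1/\mathcal E))$ cells suffice for error $\mathcal E$.

Both statements follow from one approximation problem. We treat it by the Bernstein–Walsh method [18] and the duality used in optimal recovery [19]. For $k\in L^2(0,\tau)$, and for a complex measure $\nu$ on $S$, write

$$
\chi_k(\lambda)=\int_0^\tau k(x)e^{-2i\lambda x}dx,\qquad f_\nu(t)=\int_Se^{-2i\zeta t}d\nu(\zeta).
$$

Let $1_E$ be the indicator of $E$, and let $h$ be either $1$ or $h_0(\lambda)=\exp[-2(1-i\lambda)^{1/2}]$. In the closed upper half-plane $|h_0|\le e^{-\sqrt{|\lambda|}}$ and $|h_0'/h_0|\le1$. Then

$$
e_h:=\inf_k\max\Big\{\|k\|_2,\ \max_S|\chi_k-h1_E|\Big\}
=\max\Big\{\Big|\int_Eh\,d\nu\Big|:\ \|\nu\|+\|f_\nu\|_{L^2(0,\tau)}\le1\Big\}. \tag{13}
$$

This is the Hahn–Banach formula for the distance from $(0,h1_E)$ to the subspace $\{(k,\chi_k)\}$ of $L^2(0,\tau)\oplus C(S)$. The annihilator of that subspace consists of the pairs $(-f_\nu,\nu)$.

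Fix a small $\delta<\kappa/5$. By reflection, $u$ continues harmonically a little way into $S$, with nonzero gradient on $\partial S$. Near $\partial S$, the levels $u=\delta$ and $u=-\delta$ are therefore closed curves just outside and just inside $S$. Let $\Omega_+$ and $\Omega_-$ be the unbounded domains bounded by $\mathbb R$ and by these respective curves. Below, $\tau\ge1$, and $C$ may depend on $E,F,M,T,\delta$ but not on $\tau$ or $W$.

To bound $e_h$ from above, take $\nu$ satisfying the constraint in Eq. (13) and put

$$
g(\lambda)=\frac i2\int_S\frac{e^{2i(\lambda-\zeta)\tau}}{\lambda-\zeta}d\nu(\zeta)
=\frac i2\int_S\frac{d\nu(\zeta)}{\lambda-\zeta}-\int_0^\tau f_\nu(x)e^{2i\lambda x}dx. \tag{14}
$$

The second form gives $|g|\le C\sqrt\tau$ on $\partial\Omega_+$. The first shows that the subharmonic function $\ln|g|+2\tau(u-\delta)$ is bounded above in $\Omega_+$. The Phragmén–Lindelöf principle then gives $|g|\le C\sqrt\tau\,e^{-2\tau(u-\delta)}$ in $\Omega_+$.

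Choose a regular value $\kappa'\in(\kappa-\delta,\kappa)$ of $u$. Let $O$ be the union of the components of $\{u<\kappa'\}$ that meet $E$. By Eq. (10), its closure avoids $F\cup\mathbb R$. It is also bounded: a distant point of $O$ would have $\mathrm{Im}\lambda<\kappa$, and the vertical segment from it to $\mathbb R$ would contradict Eq. (10). For any $\varphi$ analytic in $\mathbb C^+$, Cauchy's formula and the second form of $g$ give

$$
\Big|\int_E\varphi\,d\nu\Big|=\frac1\pi\Big|\oint_{\partial O}\varphi\,g\,d\lambda\Big|
\le C\sqrt\tau\,e^{-2\tau(\kappa-2\delta)}\max_{\partial O}|\varphi|. \tag{15}
$$

In particular $e_1\le C\sqrt\tau\,e^{-2\tau(\kappa-2\delta)}$.

To bound $e_h$ from below, suppose that $\|k\|_2\le\epsilon$ and that $|\chi_k-h1_E|\le\epsilon$ on $S$. Consider

$$
J=\chi_k'-\chi_kh'/h=h\,(\chi_k/h)'.
$$

In the closed upper half-plane $|J|\le C\tau^{3/2}\epsilon\,e^{2\tau\,\mathrm{Im}\lambda}$. On the curves $u=-\delta$, Cauchy's estimate for $\chi_k/h-1_E$ gives $|J|\le C\epsilon$. The Phragmén–Lindelöf principle in $\Omega_-$ now gives $|J|\le C\tau^{3/2}\epsilon\,e^{2\tau(u+\delta)}$.

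Fix a rectifiable path from $\partial E$ to $\partial F\cup\mathbb R$ that avoids the interior of $S$ and on which $u\le\kappa+\delta$. The function $\chi_k/h$ is within $C\epsilon$ of $1$ at its start and within $C\sqrt\tau\epsilon$ of $0$ at its end. Integrating $J/h$ along the path yields

$$
e_h\ge C^{-1}\tau^{-3/2}e^{-2\tau(\kappa+2\delta)}. \tag{16}
$$

We now prove (i) by turning the approximant into an all-pass filter. By Eqs. (13) and (15) there is a kernel $k$ with

$$
\|k\|_2\le\epsilon,\qquad \max_S|\chi_k-1_E|\le\epsilon,\qquad \epsilon=C\sqrt\tau\,e^{-2\tau(\kappa-2\delta)},
$$

where we may take $C\ge1$. Let $N$ be the least even integer with $N\ge8W\tau$. Let $p(z)/p(-z)$, with $p(0)=1$, be the degree-$N$ diagonal Padé approximant of $e^z$, and put $U(\lambda)=p(2i\lambda\tau)/p(-2i\lambda\tau)$. This is the Bessel–Thomson delay filter.

We use three classical facts [20]. The zeros of $p$ lie in $\mathrm{Re}\,z<0$. The polynomial $|p(iy)|^2$ has positive coefficients in $y^2$. Finally,

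$$
p(-z)e^z-p(z)=\frac{(-1)^Nz^{2N+1}}{(2N)!}\int_0^1e^{zx}x^N(1-x)^Ndx.
$$

The first fact makes $U$ a product of $N$ factors $B_\mu$. The first two, with the maximum principle, give $|p(-z)|\ge1$ for $\mathrm{Re}\,z\le0$. Hence, for $|\lambda|\le W$ and $\mathrm{Im}\lambda\ge0$,

$$
|Ue^{-2i\lambda\tau}-1|\le e^{2W\tau}\frac{(2W\tau)^{2N+1}}{(2N+1)!}\le e^{-14W\tau}\le\epsilon. \tag{17}
$$

The logarithmic derivative of $p(z)/p(-z)$ is $1+O(z^{2N})$. Comparing degrees, it equals $1-p_N^2(-z^2)^N/[p(z)p(-z)]$, where $p_N$ is the leading coefficient of $p$. This lies in $[0,1]$ for imaginary $z$, so $|U'|\le2\tau$ on $\mathbb R$.

The function $X=e^{2i\lambda\tau}\chi_k$ belongs to the Hardy space $H^2(\mathbb C^+)$ and has norm at most $\sqrt\pi\epsilon$. Decompose it orthogonally as $X=Y+UZ$, with $Z\in H^2$ and $Y\in K=H^2\ominus UH^2$. Both $Y$ and $Z$ have norm at most $\sqrt\pi\epsilon$.

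The space $K$ consists of the strictly proper rational functions with the same denominator as $U$. Therefore $\theta=Y/U$ is analytic in the closed lower half-plane and vanishes at infinity. The reproducing kernel of $K$ has diagonal value $|U'|/2\pi$ on $\mathbb R$. It follows that $|\theta|\le\sqrt\tau\epsilon$ on $\mathbb R$, and hence throughout the lower half-plane.

On $S$ we have $|Z|\le\|Z\|_2/\sqrt{4\pi\,\mathrm{Im}\lambda}\le C\epsilon$. The identity $\theta=\chi_ke^{2i\lambda\tau}/U-Z$ and Eq. (17) then give $|\theta-1_E|\le C\epsilon$ on $S$.

Put $\theta^\sharp(\lambda)=\theta(\lambda^*)^*$. For large $\tau$, $|\theta^\sharp|\le\sqrt\tau\epsilon\le1/2$ in the closed upper half-plane. Adapting a standard construction of inner functions [21], define

$$
H=U\,\frac{1-\theta}{1-\theta^\sharp}=\frac{U-Y}{1-\theta^\sharp}. \tag{18}
$$

This function is rational, analytic in the closed upper half-plane, unimodular on $\mathbb R$, and equal to $1$ at infinity. The denominators of $U-Y$ and $1-\theta^\sharp$ cancel, so its degree is at most $N$. It is therefore a product of at most $N$ factors $B_{\mu_j}$, and these $\mu_j$ specify the cells.

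With $G=He^{-2i\lambda\tau}$, the preceding bounds give

$$
|G-1|\le C\sqrt\tau\epsilon\ \text{ on }F\cup[-W,W],\qquad |G|\le C\epsilon\ \text{ on }E,\qquad|G|=1\ \text{ on }\mathbb R. \tag{19}
$$

By Eq. (7), the signal $q_{\rm out}(t+\tau)$ has continuous spectrum $G\rho$ and amplitudes $G(\lambda_k)c_k$. Apply Eq. (5) to the difference between these data and those of $q_F$. By Eqs. (9) and (19), the solitons and the band $[-W,W]$ contribute at most $C\sqrt\tau\epsilon$. The rest of the real line contributes at most $C\sqrt We^{-\sqrt W}$. Both signals have $\|f\|_t\le C$ for $t\le T$, so Eq. (4) proves (i) once $2\delta<\kappa-\kappa_1$.

To prove (ii), we construct an input that is identically zero until time $\tau$, although its filtered version is already nonzero at time $0$. Take an extremal measure in Eq. (13) for $h=h_0$. Concentrating it on a fine partition of $S$ and rescaling gives a measure $\nu$ with finitely many atoms $\nu_k$ at points $\lambda_k$. It satisfies the same constraint and has $|\int_Eh_0\,d\nu|\ge e_{h_0}/2$.

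With $g$ from Eq. (14), set

$$
r=-\sigma h_0g,\qquad\rho=r|_{\mathbb R},\qquad c_k=2i\,\mathrm{Res}_{\lambda_k}r=\sigma h_0(\lambda_k)\nu_k.
$$

Here $\sigma=1/(C\sqrt\tau)$, with $C$ large enough for Eq. (9) to hold. Since $\rho$ is a Schwartz function, these data define a signal $q\in\mathcal C$.

By the residue theorem, Eq. (2) becomes $f(t)=-\pi^{-1}\int re^{-2i\lambda t}d\lambda$ along any horizontal line above $S$. The first form of Eq. (14) shows that $ge^{-2i\lambda\tau}$ is bounded there. Moving the line to infinity gives $f(t)=0$ for $t\le\tau$. By Eq. (3), $q(t)=0$ for $t\le\tau$.

For $t\le\tau$, the function (2) belonging to $q_F$ is consequently $-f_E$, where $f_E(t)=\sigma\int_Eh_0e^{-2i\lambda t}d\nu(\lambda)$. Apply Eq. (15) with $\varphi=h_0e^{-2i\lambda t}$, and let $y_0=\min_{\partial O}\mathrm{Im}\lambda>0$. This gives

$$
|f_E(t)|\le Ce^{-2\tau(\kappa-2\delta)}e^{2y_0t}\qquad(t\le0).
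$$

The norm of a Hankel operator is at most the $L^1$ norm of the function defining its kernel, so $\|f_E\|_0\le Ce^{-2\tau(\kappa-2\delta)}$. Equations (4) and (16) now give, for large $\tau$,

$$
|q_F(0)|\ge\tfrac12\sigma e_{h_0}-Ce^{-6\tau(\kappa-2\delta)}\ge2e^{-2\tau(\kappa+3\delta)}.
$$

The zero signal also belongs to $\mathcal C$. A causal device gives the same output at time $\tau$ for both inputs, whereas the required outputs are $q_F(0)$ and $0$. One of the two errors is at least $|q_F(0)|/2$. Choosing $3\delta<\kappa_2-\kappa$ proves (ii).

The filter is completed by a gate that is open for $|t-\tau|\le T$. For a given input, let $\tau\to\infty$ with $W=(2\kappa\tau)^2$, and then let $T\to\infty$. By Eq. (11), the gated output, shifted back by $\tau$, converges to $q_F$ in $L^1$. The coefficient $a$ depends continuously on the signal in $L^1$, uniformly on the closed upper half-plane. By Rouché's theorem, the gated output eventually has exactly as many eigenvalues as $q_F$, and they converge to those of $q_F$.

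The cell count also has the right order for the specification (19). The phase of $H$ must increase by more than $4W\tau-\pi$ across the band, and each cell supplies at most $2\pi$.

As an example, take $F$ empty and $E=\{|B_{i\eta}|\le0.01\}$. This filter removes solitons whose eigenvalues are uncertain by about 2% around $i\eta$, and transmits the radiation. Put $x=|B_{i\eta}(\lambda)|$. By the maximum principle, $\mathrm{Im}\lambda-u$ lies between $0.98\eta$ and $1.021\eta$ times $\ln x/\ln0.01$. On the circle $x=0.15$, which separates $E$ from $\mathbb R$, this gives $u>0.31\eta$. On the imaginary axis below $E$, where $\mathrm{Im}\lambda=\eta(1-x)/(1+x)$, it gives $u<0.34\eta$. Therefore $0.31\eta<\kappa<0.34\eta$. The soliton has an intensity full width at half maximum of $0.88/\eta$, so asymptotically each factor of ten in accuracy costs about four pulse widths of latency.

The filter is designed once for given $E$, $F$, $W$ and $\tau$. One solves the convex problem (13), projects onto $K$, and takes the $\mu_j$ to be the zeros of $U-Y$. To match the normalisation of a fiber with dispersion $\beta_2$, nonlinearity $\gamma$ and time unit $T_0$, each emitter should radiate into the waveguide at the rate $\Gamma_1=\hbar\omega\gamma/|\beta_2|$. A cell should then contain $4\eta/(\Gamma_1T_0)$ emitters, the photon number of the corresponding soliton.

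Some limits of these results should be stated. They concern the lossless mean-field model (6), and we have not analysed decoherence, quantum noise or fabrication tolerances. In practice the inverted cells are prepared at a finite time, which omits an exponentially small leading tail of the added solitons. Statement (ii) uses inputs containing radiation, so faster devices may exist for narrower classes of signals. We have not treated the multiplexing of two signals that are both unknown. Finally, our operations preserve $\rho$ and the remaining $c_k$, whereas those of Ref. [9] preserve $b$ and the remaining $b_k$. Both preserve the remaining eigenvalues and the modulus of the continuous spectrum.

To conclude, soliton multiplexing and filtering do not require knowledge of the signal. Prescribed solitons can be added exactly to an unknown pulse. Unknown solitons can be removed by a fixed passive device, with no detector, auxiliary waveform or amplifier. The price of not knowing the eigenvalues is the latency in Eq. (12), which every causal device must pay and which a chain of two-level cells attains.

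---

[1] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[2] A. Hasegawa and F. Tappert, Appl. Phys. Lett. **23**, 142 (1973).

[3] M. I. Yousefi and F. R. Kschischang, IEEE Trans. Inf. Theory **60**, 4312 (2014).

[4] S. K. Turitsyn *et al.*, Optica **4**, 307 (2017).

[5] J. Lin, Acta Math. Appl. Sinica **6**, 308 (1990).

[6] V. Aref, arXiv:1605.06328, Theorem 1.

[7] A. Span, V. Aref, H. Bülow and S. ten Brink, arXiv:2004.02974.

[8] *Soliton distillation in fiber lasers*, arXiv:2007.00821.

[9] A. M. Perego, *Optical Darboux Transformer*, arXiv:2311.07373.

[10] A. Mucci *et al.*, Phys. Rev. Lett. **134**, 193804 (2025).

[11] S. Dremov, R. Mullyadzhanov and A. Gelash, arXiv:2607.12339.

[12] V. I. Rupasov and V. I. Yudson, Sov. J. Quantum Electron. **12**, 1415 (1982); Sov. Phys. JETP **66**, 282 (1987).

[13] E. Corrigan and C. Zambon, Nonlinearity **19**, 1447 (2006).

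[14] M. J. Ablowitz, D. J. Kaup and A. C. Newell, J. Math. Phys. **15**, 1852 (1974).

[15] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987), Part I, Chaps. I and II.

[16] F. Gesztesy, J. Funct. Anal. **117**, 401 (1993).

[17] G. El and A. Tovbis, Phys. Rev. E **101**, 052207 (2020); A. Kuijlaars and A. Tovbis, Nonlinearity **34**, 7227 (2021).

[18] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[19] C. A. Micchelli and T. J. Rivlin, in *Optimal Estimation in Approximation Theory* (Plenum, 1977), p. 1.

[20] W. E. Thomson, Proc. IEE Part III **96**, 487 (1949); E. Grosswald, *Bessel Polynomials* (Springer, 1978); G. A. Baker and P. Graves-Morris, *Padé Approximants* (Cambridge University Press, 1996); NIST Digital Library of Mathematical Functions, §10.49.

[21] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981).
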